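\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\fro}{\mathfrak{o}}
\newcommand{\vep}{\varepsilon}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\SL}{\mathit{SL}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Supersingular primes of Drinfeld modules]{The exponent $2/3$ for supersingular primes of Drinfeld modules}
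\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a prime power and $\phi$ a Drinfeld $\bF_q[t]$-module of rank two and generic characteristic over a global function field. Suppose that $\phi$ has no complex multiplication. In this paper, we prove that $\phi$ has $O(q^{2n/3})$ supersingular places above the primes of $\bF_q[t]$ of degree $n$. The analogue of the Lang--Trotter conjecture predicts the exponent $1/2$, and the best exponent known before was $3/4$, as for elliptic curves.
\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

Let $q$ be a power of a prime $p$ and put $A=\bF_q[t]$. Let $L$ be a finite extension of a rational function field $\bF_q(\theta)$, which we consider as an $A$-algebra by $t\mapsto\theta$, and let $\bar{L}$ be an algebraic closure of $L$. We write $\tau$ for the $q$-th power map. Let $\phi$ be the Drinfeld $A$-module of rank two over $L$ given by
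\[
\phi_t=\theta+g\tau+\Delta\tau^2,\quad g\in L,\ \Delta\in L^\times.
\]
We say that $\phi$ has no complex multiplication if $\End_{\bar L}(\phi)=A$. A place $v$ of $L$ above a prime $\wp$ of $A$ is called supersingular if $\phi$ has good reduction at $v$ and the reduction has no non-zero geometric $\wp$-torsion point. For any integer $n\geq 1$, we denote by $\pi_\phi(n)$ the number of supersingular places which lie above a prime of $A$ of degree $n$.

For an elliptic curve over $\bQ$ without complex multiplication, Lang and Trotter \cite{LT} conjectured that the number of supersingular primes up to $x$ has order $x^{1/2}/\log x$. The bound $O(x^{3/4})$ is known \cite{Elk}, and to our knowledge its exponent has not been lowered even under the generalized Riemann hypothesis.

The picture for Drinfeld modules has been similar. Suppose that $L=\bF_q(\theta)$ and that $\phi$ has no complex multiplication. Then one expects $\pi_\phi(n)=O(q^{n/2}/n)$ \cite[\S1]{Zyw}, in accordance with the average result of David \cite{Dav}. Brown \cite{Bro} showed that many such $\phi$ have infinitely many supersingular primes, while Poonen \cite{Poo} found some which have none. Cornelissen \cite{Cor} bounded $\pi_\phi(n)$ by means of the congruence between the Hasse invariant and an Eisenstein series, and Cojocaru and David \cite{CD} proved
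\[
\pi_\phi(n)=O(q^{3n/4}).
\]
Over a general $L$, Zywina \cite{Zyw} obtained the same bound for the number of places of norm $q^n$ with any prescribed Frobenius trace. The last two results rest on the Chebotarev density theorem. Since they already use the Riemann hypothesis for curves, it seems that a different method is needed to go below $3/4$.

In this paper, we lower the exponent for every $q$, every $L$ and every $\phi$ without complex multiplication. The following theorem will be deduced from Theorem \ref{ThmZeros} in \S\ref{SubsecAux}.

\begin{thm}\label{ThmMainIntro}
Suppose that $\phi$ has no complex multiplication. Then there exists a constant $C$, depending only on $L$ and $\phi$, such that for any $n\geq 1$ we have
\[
\pi_\phi(n)\leq Cq^{2n/3}.
\]
\end{thm}

Note that $\pi_\phi(n)$ counts the places above $\wp$ whatever their residue degree is. In particular, there are $O(x^{2/3})$ supersingular places of norm at most $x$. Since a place with Frobenius trace zero is supersingular, this improves the bounds of \cite{CD,Zyw} for the trace zero. We do not reach the conjectured exponent $1/2$, and we prove nothing new for non-zero traces.

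We now outline the argument. Put $Q=q^n$. The places in question give zeros of a function $H_n\in L$, the Hasse invariant, at which $\theta^Q=\theta$. We count them by Stepanov's method \cite{Ste}: we construct a non-zero function of degree $O(Q^{4/3})$ which vanishes to order about $Q^{2/3}/n$ at each of these zeros. Our model is the work of Mit'kin \cite{Mit} and Heath-Brown \cite{HB}, who used a differential equation to show that the truncated logarithm has $O(p^{2/3})$ roots in $\bF_p$. See also \cite{GW}, where the classical Hasse invariant is discussed in this connection.

In those works the order of vanishing is less than the characteristic, whereas here $p$ is fixed. Thus we need Hasse derivatives of high order. We control them by writing $H_n$ as a specialization of an entry of a product of $n$ Frobenius twists of a single $2\times 2$ matrix (\S\ref{SubsecHasse}), which is a form of Gekeler's recursion \cite{Gek}. The auxiliary function is obtained by evaluating a binary form $F$ at the first column of this product.

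The main difficulty is to show that the auxiliary function is not identically zero (Proposition \ref{PropZero}). As in the zero estimates of Brownawell and Masser \cite{BM}, we take the resultant of an irreducible factor of $F$ with one of its derivatives. In characteristic $p$, many derivatives of the factor may be proportional to it. In that case it descends along a power of Frobenius, an alternative which is familiar from Diophantine approximation \cite{LdM}. The key step is that a descent along the $q^j$-th power map forces the sum of the height and the degree of the factor to be at least a constant times $q^j$. For factors of degree at least three, we prove this by keeping $t$ as a transcendental constant and estimating the discriminant at a point where $t$ is a suitable Frobenius power of $\theta$ (Proposition \ref{PropLarge}). The absence of complex multiplication is used only for factors of degree at most two (Proposition \ref{PropSmall}).

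\section{The Hasse invariant via a product of matrices}\label{SecHasse}

Let $\bF$ be the algebraic closure of $\bF_q$ in $\bar L$. Put $E=L\bF$ and let $X$ be the smooth projective curve over $\bF$ with function field $E$. We denote its genus by $g_X$. From now on, $t$ is an indeterminate over $E$. Let $\Omega$ be an algebraic closure of $\bF(t)$ and $E_\Omega$ the function field of $X_\Omega$, which contains $E[t]$. For any divisor $D$ on $X$, we write $\cL(D)\subseteq E$ for its Riemann--Roch space and put $\cL_\Omega(D)=\cL(D)\otimes_\bF\Omega$. All implied constants depend only on $L$, $\phi$ and auxiliary choices which are made once for $\phi$.

\subsection{Hasse derivatives}\label{SubsecDer}

Fix a separating element $z$ of $E/\bF$. We denote by $\partial_i$ the $i$-th Hasse derivative with respect to $z$, so that
\[
\cT:E_\Omega\to E_\Omega[[\vep]],\quad \cT(f)=\sum_{i\geq 0}\partial_i(f)\vep^i
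\]
is the unique homomorphism of $\Omega$-algebras with $\cT(z)=z+\vep$ and $\partial_0=\mathrm{id}$. Each $\partial_i$ preserves $E$ and $E[t]$. We apply $\partial_i$ and $\cT$ to matrices and to forms coefficientwise. We use the following standard facts (see for example \cite{Gol}).
\begin{itemize}
\item[(H1)] Let $x\in X(\Omega)$ be a point at which $z-z(x)$ is a uniformizer, and suppose that $f\in E_\Omega$ is regular at $x$. Then so is $\partial_i(f)$, the expansion of $f$ at $x$ is $\sum_i\partial_i(f)(x)(z-z(x))^i$, and $\ord_x(\partial_i(f))\geq\ord_x(f)-i$.
\item[(H2)] An element $f$ of $E$ (\textit{resp.} $E_\Omega$) is a $q^j$-th power in that field if and only if $\cT(f)\equiv f\bmod\vep^{q^j}$.
\end{itemize}

\begin{lem}\label{LemD}
There exists an effective divisor $D$ on $X$ with $\deg D\geq 2g_X+1$ which has the following properties.
\begin{enumerate}
\item\label{LemD-1} The functions $\theta$, $g$, $\Delta$, $\Delta^{-1}$ and $\Delta\theta^q$ lie in $\cL(D)$.
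\item\label{LemD-2} At any point $x$ outside $D$, the function $z-z(x)$ is a uniformizer.
\item\label{LemD-3} For any integers $m,i\geq 0$, we have $\partial_i(\cL(mD))\subseteq\cL((m+i)D)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Sigma$ be the finite set consisting of the poles of $z$ and of the functions in (\ref{LemD-1}), together with the zeros of $dz$. We take $D=c\sum_{x\in\Sigma}x$ with $c$ large. By (H1), it suffices to find, for each $x\in\Sigma$, a constant $c$ satisfying
\begin{equation}\label{EqnEis}
\ord_x(\partial_i(f))\geq\ord_x(f)-ci\quad\text{for any }f\in E,\ i\geq 0.
\end{equation}

Let $w\in E$ be a uniformizer at $x$ and put $y=\cT(w)-w$. Applying $\cT$ to a separable equation of $w$ over $\bF[z]$, we obtain a finite sum
\[
y=\sum_{2a+b\geq 2}\gamma_{a,b}\,\vep^ay^b,\quad\gamma_{a,b}\in E.
\]
Take $c_0\geq 0$ with $\ord_x(\gamma_{a,b})\geq-c_0$ for any $a,b$, and put $c=2c_0+1$. Induction on $i\geq 1$ gives
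\[
\ord_x(\partial_i(w))\geq-c_0(2i-1)\geq 1-ci.
\]
Hence the coefficient of $\vep^i$ in $y^b$ has order at least $b-ci$. Let $\partial^w_b$ be the Hasse derivatives with respect to $w$. Then we have $\cT(f)=\sum_b\partial_b^w(f)y^b$ and $\ord_x(\partial^w_b(f))\geq\ord_x(f)-b$, from which (\ref{EqnEis}) follows.
\end{proof}

We fix such a divisor $D$ and denote by $\cO\subseteq E$ the ring of functions which are regular outside $D$. For any integer $m\geq 0$, let $R_m\subseteq\cO[t]$ be the space of polynomials in $t$ of degree at most $m$ with coefficients in $\cL(mD)$. For any $f\in E[t]$, we denote by $f^{(l)}$ the polynomial obtained by raising its coefficients to the $q^l$-th power. Then we have
\begin{equation}\label{EqnR}
R_mR_{m'}\subseteq R_{m+m'},\quad \partial_i(R_m)\subseteq R_{m+i},\quad R_m^{(l)}\subseteq R_{q^lm}
\end{equation}
and
\begin{equation}\label{EqnTwist}
\cT(f^{(l)})=\sum_{s\geq 0}\partial_s(f)^{(l)}\vep^{sq^l}.
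\end{equation}
Since $\Omega$ is perfect, $f^{(l)}$ is a $q^l$-th power in $E_\Omega$.

\subsection{The Hasse invariant}\label{SubsecHasse}

Put
\[
M=\begin{pmatrix}g&\Delta(t-\theta^q)\\1&0\end{pmatrix},\quad P_0=I,\quad P_j=MM^{(1)}\cdots M^{(j-1)}
\]
and
\[
\delta_l=\det M^{(l)}=-\Delta^{q^l}(t-\theta^{q^{l+1}})\in R_{q^l}.
\]
The entries of $P_j$ have degree at most $j$ in $t$ and lie in $R_{1+q+\cdots+q^{j-1}}$. We define $H_j\in\cO$ as the upper left entry of $P_j|_{t=\theta}$. Then $H_0=1$, $H_1=g$ and
\begin{equation}\label{EqnGek}
H_j=g^{q^{j-1}}H_{j-1}+\Delta^{q^{j-2}}(\theta-\theta^{q^{j-1}})H_{j-2},
\end{equation}
which is the recursion of \cite{Gek} for the normalized Eisenstein series.

Let $B$ be an $\cO$-algebra and $\zeta\in B$. Suppose that elements $y_0,y_1,\ldots$ of a $B$-module satisfy
\begin{equation}\label{EqnRec}
(\zeta-\theta^{q^i})y_i=g^{q^i}y_{i+1}+\Delta^{q^i}y_{i+2}\quad\text{for any }i\geq 0.
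\end{equation}
Then the column vectors $\mathbf{y}_i={}^t((\zeta-\theta^{q^i})y_i,\ y_{i+1})$ satisfy the relation $M^{(i)}|_{t=\zeta}\,\mathbf{y}_{i+1}=(\zeta-\theta^{q^{i+1}})\mathbf{y}_i$, and thus
\begin{equation}\label{EqnTransfer}
P_j|_{t=\zeta}\,\mathbf{y}_j=\prod_{i=1}^j(\zeta-\theta^{q^i})\cdot\mathbf{y}_0.
\end{equation}

The following lemma is well known \cite{Gek,Cor}. We give a proof in our normalization.

\begin{lem}\label{LemSS}
Let $x\in X(\bF)$ be a point outside $D$ such that $\theta(x)$ has degree $n$ over $\bF_q$. If the reduction of $\phi$ at $x$ is supersingular, then $H_n(x)=0$.
\end{lem}
\begin{proof}
In this proof, we write $\phi,\theta,g,\Delta$ for their reductions at $x$. Let $W$ be the quotient of the left $\bF$-vector space $\bF\{\tau\}$ by the subspace $\{f\phi_t-\theta f\mid f\in\bF\{\tau\}\}$, and $y_i\in W$ the class of $\tau^i$. These classes satisfy (\ref{EqnRec}) with $\zeta=\theta$. Since any non-zero element of the subspace has degree at least two in $\tau$, we have $y_1\neq 0$.

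Let $\wp\in A$ be the minimal polynomial of $\theta$. The class of $\tau^i\phi_\wp$ is $\wp(\theta)y_i=0$. By assumption, $\phi_\wp$ is a non-zero scalar multiple of $\tau^{2n}$, and thus $y_i=0$ for $i\geq 2n$. Since $\theta^{q^i}\neq\theta$ for $n<i<2n$, descending induction using (\ref{EqnRec}) shows $y_i=0$ for any $i>n$. Hence
\[
\mathbf{y}_{n-1}={}^t(g^{q^{n-1}}y_n,\ y_n)=M^{(n-1)}|_{t=\theta}\,{}^t(y_n,0).
\]
By (\ref{EqnTransfer}), the vector $P_n|_{t=\theta}\,{}^t(y_n,0)$ is a non-zero multiple of $\mathbf{y}_0={}^t(0,y_1)$. This yields $y_n\neq 0$ and $H_n(x)y_n=0$.
\end{proof}

\subsection{Derivatives of binary forms}\label{SubsecForms}

By a form, we mean a homogeneous polynomial in $Z={}^t(Z_1,Z_2)$. For a form $F$ and a $2\times 2$ matrix $P$, we put $(F\circ P)(Z)=F(PZ)$.

Fix an integer $n\geq 1$ and let $Y\in\cO[t]^2$ be the first column of $P_n$. For any form $F$ over $E_\Omega$, we define a form $\nabla_iF$ of the same degree by
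\[
(\nabla_iF)\circ P_n=\partial_i(F\circ P_n).
\]
The operator $\nabla_i$ is $\Omega$-linear. Evaluating at ${}^t(1,0)$, we obtain
\begin{equation}\label{EqnNabla}
(\nabla_iF)(Y)=\partial_i(F(Y)).
\end{equation}
We put
\[
d_i=\prod_{l=0}^{n-1}\delta_l^{\lfloor i/q^l\rfloor}\in\cO[t].
\]
The point of the next lemma is that the bound does not depend on the degree of $F$.

\begin{lem}\label{LemDenom}
Suppose that the coefficients of $F$ lie in $R_m$ (resp.\ $\cL_\Omega(mD)$). Then those of $d_i\nabla_iF$ lie in $R_{m+6ni}$ (resp.\ $\cL_\Omega((m+6ni)D)$).
\end{lem}
\begin{proof}
By $\Omega$-linearity, it is enough to treat the case of $R_m$. Put $w_i=\sum_{l=0}^{n-1}q^l\lfloor i/q^l\rfloor$, so that $w_i\leq ni$, and consider
\[
\cS=\Big\{\sum_{i\geq 0} f_i\vep^i\in E(t)[[\vep]]\ \Big|\ d_if_i\in R_{w_i+5i}\text{ for any }i\Big\}.
\]
The quotient $d_{i+i'}/(d_id_{i'})$ is a product of some of the $\delta_l$ and lies in $R_{w_{i+i'}-w_i-w_{i'}}$. Hence $\cS$ is a ring.

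We claim that $U=\cT(P_n)P_n^{-1}$ has entries in $\cS$. We can write $U=U_0U_1\cdots U_{n-1}$ with $U_l=P_l\cT(M^{(l)})P_{l+1}^{-1}$, and (\ref{EqnTwist}) gives
\[
U_l=I+\sum_{s\geq 1}\frac{P_l\,\partial_s(M)^{(l)}\adj(P_{l+1})}{\delta_0\cdots\delta_l}\,\vep^{sq^l}.
\]
Put $i=sq^l$. By (\ref{EqnR}), the three matrices in the numerator have entries in $R_{q^l}$, $R_{(s+1)q^l}$ and $R_{2q^l}$, respectively. Thus their product has entries in $R_{5i}$. Since $i\geq q^l$, we also have $d_i/(\delta_0\cdots\delta_l)\in R_{w_i}$. Hence each $U_l$ has entries in $\cS$ and the claim follows.

By definition, we have $\sum_i(\nabla_iF)\vep^i=\cT(F)\circ U$. Therefore any coefficient of $\nabla_iF$ is a sum of terms $\partial_{i'}(c)f_{i-i'}$ with $c\in R_m$ and $\sum_a f_a\vep^a\in\cS$. After multiplication by $d_i$, such a term lies in $R_{m+i'+w_i+5(i-i')}\subseteq R_{m+6ni}$.
\end{proof}

\section{Zero estimate}\label{SecZero}

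In this section, we show that $F(Y)$ does not vanish at $t=\theta^{q^n}$ unless the degree or the coefficients of $F$ are large.

\subsection{Heights and descent}\label{SubsecHeight}

Let $F$ be a non-zero form over $E_\Omega$. For any $x\in X(\Omega)$, we denote by $\ord_x(F)$ the minimum of the orders of its coefficients at $x$, and we put
\[
h(F)=-\sum_{x\in X(\Omega)}\ord_x(F).
\]
This is a non-negative integer which is unchanged when $F$ is multiplied by an element of $E_\Omega^\times$. By Gauss's lemma, $\ord_x$ and $h$ are additive on products. If the coefficients of $F$ lie in $\cL_\Omega(mD)$, then $h(F)\leq m\deg D$. Conversely, we have the following.

\begin{lem}\label{LemNormalize}
Let $\xi\in X(\Omega)$ be a point outside $D$. Then there exists $c\in E_\Omega^\times$ such that $cF$ has coefficients in $\cL_\Omega((h(F)+1)D)$ and $\ord_\xi(cF)=0$.
\end{lem}
\begin{proof}
The divisor $(h(F)+1)D+\sum_x\ord_x(F)x$ has degree at least $\deg D>2g_X$, and thus it is base point free. Let $c$ be a global section of it which does not vanish at $\xi$.
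\end{proof}

\begin{dfn}
Let $j\geq 1$ be an integer. We say that $F$ \emph{descends to level $j$} if $F\circ P_j$ is proportional to a form whose coefficients are $q^j$-th powers in $E_\Omega$.
\end{dfn}

\begin{lem}\label{LemDescent}
Let $1\leq j\leq n$. If $\nabla_iF\in E_\Omega F$ for any $i<q^j$, then $F$ descends to level $j$.
\end{lem}
\begin{proof}
The form $G=F\circ P_n$ satisfies $\cT(G)\equiv\lambda G\bmod\vep^{q^j}$ with some $\lambda\in 1+\vep E_\Omega[[\vep]]$. By (H2), the ratios of its coefficients are $q^j$-th powers. The entries of $P_j^{-1}P_n=M^{(j)}\cdots M^{(n-1)}$ are also $q^j$-th powers, and the lemma follows.
\end{proof}

We will use the following points. For any $l\geq 0$, choose $\xi_l\in X(\Omega)$ satisfying
\[
\theta(\xi_l)^{q^{l+1}}=t.
\]
Since $\xi_l$ is not defined over $\bF$, it lies outside $D$ and any element of $E^\times$ is a unit at $\xi_l$. Write $\theta=\theta_1^{e_0}$, where $e_0$ is a power of $p$ and $\theta_1\in E$ is separating. The zeros of $d\theta_1$ are defined over $\bF$, so that $\theta_1-\theta_1(\xi_l)$ is a uniformizer at $\xi_l$. As $t$ is transcendental over $\bF$, we obtain
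\begin{equation}\label{EqnXi}
\ord_{\xi_l}(\delta_l)=e_0q^{l+1},\qquad \ord_{\xi_l}(\delta_{l'})=0\quad(l'\neq l).
\end{equation}

\subsection{Forms of degree at least three}\label{SubsecLarge}

\begin{prop}\label{PropLarge}
Let $F$ be an irreducible form over $E_\Omega$ of degree $k\geq 3$ which descends to level $j$. Then we have
\[
q^j\leq\max\{2qe_0k,\ 24q\,h(F)\}.
\]
\end{prop}
\begin{proof}
Let $G$ be a non-zero multiple of $F\circ P_j$ whose coefficients are $q^j$-th powers. It is irreducible over $E_\Omega$. If it had a multiple root, then it would be a polynomial in $Z_1^p$ and $Z_2^p$, and hence a $p$-th power. Thus $\disc(F)\neq 0$.

For any $x\in X(\Omega)$, we extend $\ord_x$ to an algebraic closure of the completion of $E_\Omega$ at $x$. For non-proportional linear forms $\ell,\ell'$ over that field, we put
\[
\langle\ell,\ell'\rangle_x=\ord_x(\det(\ell,\ell'))-\ord_x(\ell)-\ord_x(\ell')\geq 0.
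\]
This is invariant under scaling of $\ell,\ell'$ and under $\GL_2(\cO_x)$, where $\cO_x$ is the local ring of $X_\Omega$ at $x$. Let $\mu_x$ be the sum of $\langle\ell,\ell'\rangle_x$ over the ordered pairs of distinct linear factors of $F$. Then $\mu_x=\ord_x(\disc(F))-(2k-2)\ord_x(F)$. Since the numbers $\mu_x$ are non-negative and their sum is $(2k-2)h(F)$, we have
\begin{equation}\label{EqnDisc}
\mu_x\leq 2k\,h(F)\quad\text{for any }x.
\end{equation}

We may assume $q^j\geq 2qe_0k$. Let $l\geq 0$ be the largest integer such that $e=e_0q^{l+1}$ satisfies $2ke\leq q^j$. Then $l<j$ and
\begin{equation}\label{EqnChoice}
2ke\leq q^j<2qke.
\end{equation}
We take $x=\xi_l$ and estimate $\mu_x$ from below.

First we claim that any two distinct linear factors $\ell,\ell'$ of $G$ satisfy
\begin{equation}\label{EqnGap}
\langle\ell,\ell'\rangle_x>0\ \Rightarrow\ \langle\ell,\ell'\rangle_x\geq 2e.
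\end{equation}
Indeed, suppose $\langle\ell,\ell'\rangle_x>0$. After a change of variables in $\GL_2(\Omega)$, which preserves the condition on the coefficients of $G$, we may write $\ell=Z_1-\beta Z_2$ and $\ell'=Z_1-\beta'Z_2$ with $\beta,\beta'$ of positive order. Let $\varpi$ be a uniformizer at $x$. Then $\beta$ and $\beta'$ have degree at most $k$ over the complete field $\Omega((\varpi^{q^j}))$, whose value group is $q^j\bZ$. Hence both have order at least $q^j/k\geq 2e$, and so does $\beta-\beta'$. This proves the claim.

Next, we have
\[
M^{(l)}=\begin{pmatrix}g^{q^l}&-1\\1&0\end{pmatrix}\diag(1,\delta_l).
\]
Thus (\ref{EqnXi}) allows us to write $P_j=\gamma_1\diag(1,\delta_l)\gamma_2$ with $\gamma_1,\gamma_2\in\GL_2(\cO_x)$, where $\ord_x(\delta_l)=e$. Let $\alpha_aZ_1+\beta_aZ_2$ ($1\leq a\leq k$) be the linear factors of $G\circ\gamma_2^{-1}$, each scaled to have order zero. Then the linear factors of $F\circ\gamma_1$ are
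\[
\ell_a=\delta_l\alpha_aZ_1+\beta_aZ_2.
\]
We divide the indices $a$ into two classes according to whether $\beta_a$ is a unit or not. Let $a\neq b$ be in the same class. If $\beta_a$ and $\beta_b$ are units, then $\ell_a$ and $\ell_b$ have order zero and $\langle\ell_a,\ell_b\rangle_x\geq e$. Otherwise $\alpha_a$ and $\alpha_b$ are units, so that $\ell_a$ and $\ell_b$ have order at most $e$. In this case $\alpha_a\beta_b-\alpha_b\beta_a$ has positive order, which is at least $2e$ by (\ref{EqnGap}). Hence we again have $\langle\ell_a,\ell_b\rangle_x\geq 3e-2e=e$.

The number of ordered pairs of distinct indices in the same class is at least $k^2/2-k$, which is at least $k^2/6$ for $k\geq 3$. Thus $\mu_x\geq ek^2/6$. Now (\ref{EqnDisc}) gives $ke\leq 12h(F)$, and (\ref{EqnChoice}) concludes the proof.
\end{proof}

\subsection{Forms of degree at most two}\label{SubsecSmall}

Suppose that $\phi$ has no complex multiplication. By the theorem of Pink and R\"utsche \cite{PR}, the image of the absolute Galois group of $L$ acting on the torsion points of $\phi$ is open in $\GL_2(\hat{A})$, where $\hat A$ is the profinite completion of $A$. We only need the following consequence: there exists a prime $\frl$ of $A$ satisfying
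\begin{equation}\label{EqnPR}
\#(A/\frl)\geq 4,\quad \Gal(L(\phi[\frl])/L)\simeq\GL_2(A/\frl).
\end{equation}

\begin{prop}\label{PropSmall}
Suppose that $\phi$ has no complex multiplication. Then there exists a constant $C_0$ such that, for any non-zero form $F$ over $E_\Omega$ of degree one or two which descends to level $j$, we have
\[
q^j\leq C_0(h(F)+1).
\]
\end{prop}
\begin{proof}
Fix $\frl$ as in (\ref{EqnPR}) and a root $\zeta\in\bF$ of $\frl$. Put $E'=E(\phi[\frl])$ and $\Gamma=\Gal(E'/E)$. Since $E/L$ is abelian, $\Gamma$ contains the commutator subgroup $\SL_2(A/\frl)$ of $\GL_2(A/\frl)$. Let $V$ be the $\zeta$-eigenspace of $\phi_t$ in $\phi[\frl]\otimes_{\bF_q}\bF$. It has dimension two, and $\Gamma$ acts on it by the standard representation through $A/\frl\simeq\bF_q(\zeta)$. We fix a basis of $V$ and write $\rho:\Gamma\to\GL_2(\bF)$ for this action.

Let $y_i$ be the restriction to $V\otimes_\bF E'$ of the $E'$-linear form
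\[
\phi[\frl]\otimes_{\bF_q}E'\to E',\quad\lambda\otimes c\mapsto c\lambda^{q^i}.
\]
The forms $y_i$ satisfy (\ref{EqnRec}), and thus they lie in the span of $y_0$ and $y_1$. By the non-vanishing of the Moore determinant, their common kernel is zero. Hence $y_0$ and $y_1$ are linearly independent. Let $\Theta_i\in M_2(E')$ be the matrix whose columns are the values of $\mathbf{y}_i$ at the basis of $V$. Then $\Theta_0$ is invertible and $\sigma(\Theta_0)=\Theta_0\rho(\sigma)$ for any $\sigma\in\Gamma$. Since $\bF$ is perfect, the entries of $\Theta_j$ are $q^j$-th powers in $E'$. By (\ref{EqnTransfer}), we have
\begin{equation}\label{EqnTheta}
P_j|_{t=\zeta}\,\Theta_j\in E^\times\Theta_0.
\end{equation}

Now we specialize $F$ at $t=\zeta$. Put $m=h(F)+1$. Let $\fro$ be a valuation ring of $\Omega$ which contains $\bF[t]$ and whose maximal ideal contains $t-\zeta$. Its residue field is $\bF$. By Lemma \ref{LemNormalize} and a further scaling by $\Omega^\times$, we may assume that $F$ has coefficients in $\cL(mD)\otimes_\bF\fro$ and that its reduction $\bar F$, a form with coefficients in $\cL(mD)$, is non-zero. Since $F$ descends to level $j$, any two coefficients $f,f'\in E\otimes_\bF\fro$ of $F\circ P_j$ satisfy
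\[
f\,\cT(f')\equiv f'\,\cT(f)\bmod\vep^{q^j}.
\]
The reduction map $E\otimes_\bF\fro\to E$ commutes with $\partial_i$. Thus the same congruence holds for the coefficients of the non-zero form $\bar F\circ P_j|_{t=\zeta}$, and their ratios are $q^j$-th powers by (H2). From (\ref{EqnTheta}), we see that the ratios of the coefficients of $\bar F\circ\Theta_0$ are $q^j$-th powers in $E'$.

Since $\Theta_0$ is fixed and $\bar F$ has degree at most two, these ratios have degree at most $C_0m$ as functions on the curve with function field $E'$, where $C_0$ is independent of $F$ and $j$. Suppose $q^j>C_0m$. Then they are constant, and $\bar F\circ\Theta_0$ is proportional to a non-zero form $G$ over $\bF$. Applying $\sigma\in\Gamma$, we find that $G\circ\rho(\sigma)$ is proportional to $G$. Hence the zeros of $G$ form a subset of $\bP^1(\bF)$ with one or two elements which is stable under $\SL_2(A/\frl)$. This is impossible, since this group is perfect and acts irreducibly on $V$.
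\end{proof}

\subsection{Non-vanishing}\label{SubsecNonvan}

\begin{prop}\label{PropZero}
Suppose that $\phi$ has no complex multiplication. Then there exists a constant $C_1\geq 1$ with the following property. Let $n$, $m$ and $k$ be positive integers satisfying
\[
k\leq m,\quad C_1nmk\leq q^n,
\]
and let $Y$ be the first column of $P_n$. Then, for any non-zero form $F$ of degree $k$ with coefficients in $R_m$, we have
\[
F(Y)|_{t=\theta^{q^n}}\neq 0.
\]
\end{prop}
\begin{proof}
Suppose the contrary and put $\xi=\xi_{n-1}$. Then $F(Y)$ is divisible in $E[t]$ by $t-\theta^{q^n}=(\theta(\xi)-\theta)^{q^n}$, which yields
\begin{equation}\label{EqnLower}
\ord_\xi(F(Y))\geq q^n.
\end{equation}

Put $m'=m\deg D+1$. Any factor of $F$ has height at most $h(F)\leq m\deg D$. By Lemma \ref{LemNormalize}, we can write $F=c\prod_sF_s$, where $c\in E_\Omega^\times$ and $F_s$ is an irreducible form of degree $k_s$ with coefficients in $\cL_\Omega(m'D)$ and $\ord_\xi(F_s)=0$. We have $\sum_sk_s=k$ and
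\begin{equation}\label{EqnContent}
\ord_\xi(c)=\ord_\xi(F)\leq m\deg D.
\end{equation}

Since $h(F_s)=O(m)$ and $k_s\leq m$, Propositions \ref{PropLarge} and \ref{PropSmall} give an integer $j\geq 1$ with $q^j=O(m)$ such that no $F_s$ descends to level $j$. If $C_1$ is large enough, then $j\leq n$. Fix $s$. By Lemma \ref{LemDescent}, there exists $i<q^j$ satisfying
\[
G_s=d_i\nabla_iF_s\notin E_\Omega F_s.
\]
As $F_s$ is irreducible and $G_s$ has the same degree, their resultant $r_s$ is non-zero. By Lemma \ref{LemDenom}, it lies in $\cL_\Omega(k_s(2m'+6ni)D)$. Hence
\begin{equation}\label{EqnRes}
\ord_\xi(r_s)=O(nmk_s).
\end{equation}

On the other hand, the forms $r_sZ_1^{2k_s-1}$ and $r_sZ_2^{2k_s-1}$ lie in the ideal of $\cO_\xi[Z_1,Z_2]$ generated by $F_s$ and $G_s$. We have $Y=P_{n-1}\,{}^t(g^{q^{n-1}},1)$, and $P_{n-1}\in\GL_2(\cO_\xi)$ by (\ref{EqnXi}). Thus one of the entries of $Y$ is a unit at $\xi$. Moreover, (\ref{EqnNabla}) gives $G_s(Y)=d_i\partial_i(F_s(Y))$. Using (H1), we obtain
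\[
\ord_\xi(r_s)\geq\min\{\ord_\xi(F_s(Y)),\ \ord_\xi(G_s(Y))\}\geq\ord_\xi(F_s(Y))-i.
\]
Combined with (\ref{EqnRes}), this shows $\ord_\xi(F_s(Y))=O(nmk_s)$. Summing over $s$ and adding (\ref{EqnContent}), we find $\ord_\xi(F(Y))=O(nmk)$, where the implied constant does not depend on $C_1$. This contradicts (\ref{EqnLower}) when $C_1$ is large enough.
\end{proof}

\section{Counting supersingular places}\label{SecCount}

For any $n\geq 1$, we denote by $S_n$ the set of points $x\in X(\bF)$ outside $D$ such that $\theta(x)$ has degree $n$ over $\bF_q$ and $H_n(x)=0$. It is a finite set.

\subsection{Construction of the auxiliary function}\label{SubsecAux}

\begin{thm}\label{ThmZeros}
Suppose that $\phi$ has no complex multiplication. Then we have
\[
\#S_n=O(nq^{2n/3}).
\]
\end{thm}
\begin{proof}
Put $Q=q^n$ and
\[
k=\left\lfloor\frac{1}{n}\left(\frac{Q}{C_1}\right)^{1/3}\right\rfloor,\quad m=n^2k^2,\quad N=\left\lfloor\frac{nk^2}{16\deg D}\right\rfloor.
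\]
We may assume that $n$ is so large that $k\geq 1$ and $1\leq N\leq q^{n-1}$. Note that we have
\[
nk\leq m\leq Q,\quad nN\leq m,\quad C_1nmk\leq Q.
\]

Let $\mathcal{V}$ be the $\bF$-vector space of forms of degree $k$ whose coefficients lie in $R_m$ and have degree at most $nk$ in $t$. The Riemann--Roch theorem gives $\dim\cL(mD)\geq m$, and thus $\dim\mathcal{V}\geq nk^2m$. On $F\in\mathcal{V}$, we impose the $\bF$-linear conditions
\begin{equation}\label{EqnCond}
(d_i\nabla_iF)(0,1)|_{t=\theta}=0\quad\text{for }0\leq i<N.
\end{equation}
By Lemma \ref{LemDenom}, we have $(d_i\nabla_iF)(0,1)\in R_{7m}$. Hence the left-hand side of (\ref{EqnCond}) lies in $\cL(14mD)$, which has dimension at most $15m\deg D$. Since $15mN\deg D<nk^2m$, there exists a non-zero $F\in\mathcal{V}$ satisfying (\ref{EqnCond}). We put
\[
\Phi=F(Y)|_{t=\theta^Q}\in\cO.
\]

Proposition \ref{PropZero} shows $\Phi\neq 0$. After the substitution $t=\theta^Q$, the coefficients of $F$ lie in $\cL((m+nkQ)D)$ and the entries of $Y$ lie in $\cL((n+1)QD)$. Thus we have
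\begin{equation}\label{EqnPoles}
\Phi\in\cL(4nkQD).
\end{equation}

We claim that $\Phi$ vanishes to order at least $N$ at any $x\in S_n$. For $f\in\cO[t]$, we denote by $f[x]\in\bF$ the value of $f|_{t=\theta}$ at $x$. Since $\theta(x)^Q=\theta(x)$, it is also the value of $f|_{t=\theta^Q}$ at $x$. Let $0\leq i<N$. As $i<Q$, the operator $\partial_i$ on $E$ is linear over $\bF[\theta^Q]$, and hence it commutes with the substitution $t=\theta^Q$. Then (\ref{EqnNabla}) gives
\[
d_i[x]\cdot\partial_i(\Phi)(x)=\big((d_i\nabla_iF)(Y)\big)[x].
\]
The condition $H_n(x)=0$ means $Y[x]={}^t(0,u)$ with some $u\in\bF$. Therefore the right-hand side equals $u^k\big((d_i\nabla_iF)(0,1)\big)[x]$, which is zero by (\ref{EqnCond}). Since $i<q^{n-1}$, only the factors $\delta_l$ with $l\leq n-2$ occur in $d_i$. For these we have
\[
\delta_l[x]=-\Delta(x)^{q^l}\big(\theta(x)-\theta(x)^{q^{l+1}}\big)\neq 0,
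\]
because $\theta(x)$ has degree $n$ over $\bF_q$. Hence $\partial_i(\Phi)(x)=0$, and the claim follows from (H1).

Comparing the zeros of $\Phi$ with (\ref{EqnPoles}), we obtain
\[
\#S_n\leq\frac{4nkQ\deg D}{N}=O(Q/k)=O(nQ^{2/3}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMainIntro}]
Since $\pi_\phi(n)$ is finite for each $n$, we may assume that no point of $D$ lies above a prime of $A$ of degree $n$. Let $\bF_{q^f}$ be the constant field of $L$. A place of $L$ above a prime of degree $n$ has a residue field of degree at least $n$ over $\bF_q$, and thus there are at least $n/f$ points of $X(\bF)$ above it. If the place is supersingular, then these points lie in $S_n$ by Lemma \ref{LemSS}. Hence Theorem \ref{ThmZeros} yields
\[
\pi_\phi(n)\leq\frac{f}{n}\,\#S_n=O(q^{2n/3}).\qedhere
\]
\end{proof}

\subsection{Examples}\label{SubsecEx}

We assume $L=\bF_q(\theta)$.

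\subsubsection{A module without complex multiplication}

A Drinfeld module of rank two with complex multiplication has potentially good reduction at every finite place, so that its $j$-invariant $g^{q+1}/\Delta$ is integral over $\bF_q[\theta]$ (see for example \cite{Pap}). Thus Theorem \ref{ThmMainIntro} applies whenever the $j$-invariant is not a polynomial. For $\phi_t=\theta+\tau+\theta\tau^2$, the recursion (\ref{EqnGek}) reads
\[
H_0=H_1=1,\quad H_n=H_{n-1}+\theta^{q^{n-2}}(\theta-\theta^{q^{n-1}})H_{n-2}.
\]
For $n\geq 2$, the polynomial $H_n$ has degree more than $q^{n-1}$. Since the proper subfields of $\bF_{q^n}$ containing $\bF_q$ have $O(q^{n/2})$ elements in total, Theorem \ref{ThmZeros} shows that only $O(nq^{2n/3})$ elements of $\bF_{q^n}$ are roots of $H_n$.

\subsubsection{A module with complex multiplication}

Let $\phi_t=\theta+\tau^2$, which has complex multiplication by $\bF_{q^2}[t]$. Then $H_n=0$ for any odd $n$, and the conclusion of Theorem \ref{ThmZeros} is false. In this case each $P_j$ is diagonal or antidiagonal. Hence the form $Z_1$ of height zero descends to every level, and it is Proposition \ref{PropSmall} that fails.

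\end{document}
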